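\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}

\title{Strongly unmixed binomial edge ideals of accessible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolognini, Macchia, Rinaldo and Strazzanti showed that strong unmixedness, Cohen-Macaulayness and Serre's condition $(S_2)$ for a binomial edge ideal are all equivalent to the accessibility of the graph, when the graph has at most $15$ vertices or belongs to one of two families of blocks with whiskers. Their proof rests on a large computer search. We give a short proof by hand, which works for every graph. It consists in showing, by counting connected components, that every connected non-complete accessible graph has a cut vertex whose deletion preserves unmixedness. This answers a question of Bolognini, Macchia and Strazzanti.
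\end{abstract}

\maketitle

\section{Introduction}

For some ideals attached to graphs, the Cohen-Macaulay property can be recognized by removing vertices in a suitable order. Edge ideals of bipartite graphs, described by Herzog and Hibi \cite{HH05}, are a well-known case. This paper concerns a recursive description of this kind for binomial edge ideals.

Let $K$ be a field and $G$ a finite simple graph on the vertices $1,\dots,m$. Its \textit{binomial edge ideal}, defined in \cite{HHHKR10} and \cite{O11}, is
\[
J_G=(x_iy_j-x_jy_i \mid \{i,j\}\in E(G))\subset R=K[x_1,\dots,x_m,y_1,\dots,y_m].
\]
For $S\subseteq V(G)$, let $c_G(S)$ count the connected components of the graph $G\sm S$ obtained by deleting $S$. One calls $S$ a \textit{cut set} if $c_G(S\sm\{s\})<c_G(S)$ for all $s\in S$, and $v$ a \textit{cut vertex} if $\{v\}$ is a cut set. Cut sets index the minimal primes of $J_G$, and by \cite[Lemma 2.5]{RR14}
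\begin{equation}\label{E.unmixed}
J_G \text{ is unmixed} \iff c_G(S)=|S|+c_G(\emptyset) \text{ for every cut set } S.
\end{equation}
The graph $G$ is \textit{accessible} if $J_G$ is unmixed and every non-empty cut set $S$ has an element $s$ such that $S\sm\{s\}$ is a cut set.

Bolognini, Macchia and Strazzanti conjectured that $R/J_G$ is Cohen-Macaulay exactly when $G$ is accessible \cite[Conjecture 1.1]{BMS22}. To approach this they introduced a recursive condition, \textit{strong unmixedness} (Definition \ref{D.strongly}). By \cite[Theorem 5.11]{BMS22} and \cite[Theorem 2]{LMRR23}, for all $G$ and $K$,
\begin{equation}\label{E.chain}
J_G \text{ strongly unmixed}\Rightarrow R/J_G \text{ Cohen-Macaulay}\Rightarrow R/J_G \text{ is } (S_2)\Rightarrow G \text{ accessible}.
\end{equation}
The four conditions were shown to be equivalent for chordal and traceable graphs in \cite{BMS22}, and the general problem was reduced in \cite{LMRR23,SS25} to \textit{blocks with whiskers}. These are connected graphs without cut vertices, with a pendant edge added at some of the vertices. Bolognini, Macchia, Rinaldo and Strazzanti then obtained the following result.

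\begin{theorem}[{\cite[Theorem 1.2]{BMRS24}}]\label{T.small}
Suppose that $G$ is
\begin{itemize}
\item[(a)] a block on $n$ vertices with at least $n-2$ whiskers, or
\item[(b)] a block on at most $11$ vertices with whiskers, or
\item[(c)] any graph on at most $15$ vertices.
\end{itemize}
Then the four conditions in \eqref{E.chain} are equivalent. Hence $R/J_G$ is Cohen-Macaulay if and only if $G$ is accessible, whatever the field.
\end{theorem}

Their proof establishes six criteria for blocks with whiskers and treats the remaining graphs by computer, going through more than $475$ million blocks. The same authors later proved that the last two conditions in \eqref{E.chain} are always equivalent \cite{BMRS25}. Recently the conjecture itself was settled in \cite{BMS26}, using generic initial ideals, square-free Gr\"obner degenerations and Betti splittings. That argument bounds the projective dimension and does not give strong unmixedness. As far as we know, the computer search has therefore remained the only proof of Theorem \ref{T.small}.

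We prove Theorem \ref{T.small} without computation and without distinguishing cases. In fact its hypotheses are not needed.

\begin{theorem}\label{T.main}
The four conditions in \eqref{E.chain} are equivalent for every graph $G$ and every field $K$.
\end{theorem}

In particular, this gives a new proof of the conjecture. As observed in \cite{BMS22}, Theorem \ref{T.main} follows by induction from the next statement, which answers \cite[Question 5.17]{BMS22}.

\begin{theorem}\label{T.vertex}
Every connected non-complete accessible graph $G$ has a cut vertex $v$ such that $J_{G\sm\{v\}}$ is unmixed.
\end{theorem}

The proof has three parts:
\begin{itemize}
\item a count of components restricts the paths that cross a minimal separator (Lemma \ref{L.crossing});
\item consequently, when the deletion of a cut vertex destroys unmixedness, there is a configuration next to it that we call a \textit{fork} (Proposition \ref{P.fork});
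\item if this happened at all cut vertices, a suitable vertex would be adjacent to two separated forks, and Lemma \ref{L.crossing} excludes this (Subsection \ref{S.proof}).
\end{itemize}
The only results on binomial edge ideals that we use without proof are \eqref{E.unmixed} and \eqref{E.chain}, on which \cite{BMRS24} also relies. Section \ref{S.strongly} collects known facts, with their short proofs, and Section \ref{S.forks} contains the new argument.

\section{Cut sets and strong unmixedness}\label{S.strongly}

Let $G_v$ be the graph obtained from $G$ by joining every two neighbors of the vertex $v$.

\begin{definition}[{\cite[Definition 5.6]{BMS22}}]\label{D.strongly}
The ideal $J_G$ is \textit{strongly unmixed} in either of two cases: all components of $G$ are complete; or $J_G$ is unmixed and, for some cut vertex $v$, the binomial edge ideals of $G\sm\{v\}$, $G_v$ and $G_v\sm\{v\}$ are strongly unmixed.
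\end{definition}

We identify a set of vertices $X$ with the subgraph it induces, and connected sets are non-empty. A vertex is \textit{adjacent to} $X$ if it lies outside $X$ and has a neighbor in $X$. We write $N(X)$ for the set of these vertices and put $N[X]=X\cup N(X)$.

Putting a vertex $s\in S$ back into $G\sm S$ merges the components adjacent to it. Thus $S$ is a cut set if and only if each of its vertices is adjacent to at least two components of $G\sm S$. We call a vertex of a cut set $S$ \textit{removable} if it is adjacent to exactly two. The cut sets of $G$ are the unions of cut sets of its components, so unmixedness and accessibility can be checked on each component.

\begin{lemma}[{cf. \cite[Lemma 3.1]{BMRS24}, \cite[Lemma 4.14]{BMS22}}]\label{L.count}
Let $G$ be connected with $J_G$ unmixed. Then $c_G(S)\leq |S|+1$ for all $S\subseteq V(G)$, with equality if and only if $S$ is a cut set. If $S$ is a cut set and $s\in S$, then $S\sm\{s\}$ is a cut set if and only if $s$ is removable.
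\end{lemma}

\begin{proof}
For cut sets equality holds by \eqref{E.unmixed}. Any other set $S$ has an element $s$ with $c_G(S)\leq c_G(S\sm\{s\})$, and the latter is at most $|S|$ by induction on $|S|$. The last claim follows because $s$ is removable exactly when $c_G(S\sm\{s\})=c_G(S)-1$.
\end{proof}

Hence $G$ is accessible if and only if $J_G$ is unmixed and every non-empty cut set has a removable vertex.

\begin{remark}\label{R.full}
A component $D$ of $G\sm T$ is called \textit{full} if $N(D)=T$. A set $T$ with two full components, also known as a minimal separator, is a cut set. Such sets arise as follows. Let $X$ be connected, let $D$ be a component of $G\sm N[X]$, and let $T=N(D)$. Then $T\subseteq N(X)$, so $D$ and the component containing $X$ are two full components of $G\sm T$.

In particular, a connected non-complete graph has a non-empty cut set. If the graph is accessible, removing elements one at a time gives a cut vertex.
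\end{remark}

Let $G$ be connected with $J_G$ unmixed, and let $v$ be a cut vertex. Then $G\sm\{v\}$ has exactly two components, the \textit{sides} of $v$. We say that a side $H$ is \textit{mixed} if $J_H$ is not unmixed. Part (a) of the next lemma comes from \cite[Proposition 5.2]{BMS22}, and the argument for (b) also appears in the proof of \cite[Theorem 2.3]{BMS26}.

\begin{lemma}\label{L.sides}
Let $G$ be connected with $J_G$ unmixed, and let $v$ be a cut vertex with sides $H$ and $H'$. If $H$ is mixed, then
\begin{itemize}
\item[(a)] some cut set of $H$ contains $N(v)\cap H$;
\item[(b)] $N(v)\cap H'$ is a clique.
\end{itemize}
\end{lemma}

\begin{proof}
Take a cut set $S$ of $H$ with $c_H(S)\neq|S|+1$. Let $U$ be any cut set of $G$ with $v\in U\subseteq H'\cup\{v\}$. Then $c_G(U\cup S)=|U|+c_H(S)\neq|U\cup S|+1$, so $U\cup S$ is not a cut set. Each of its vertices other than $v$ is adjacent to at least two components of $G\sm(U\cup S)$. Hence $v$ is adjacent to at most one.

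For $U=\{v\}$ this component is $H'$, which proves (a). Suppose that $a,b\in N(v)\cap H'$ are distinct and non-adjacent. By Remark \ref{R.full} we may take $U=N(D)$, where $D$ is the component of $G\sm N[a]$ containing $b$. Then $v$ is adjacent to the two different components containing $a$ and $b$, a contradiction.
\end{proof}

The following result provides the inductive step for Theorem \ref{T.main}.

\begin{proposition}[{\cite[Corollary 5.16]{BMS22}}]\label{P.induction}
Let $G$ be connected and accessible, and let $v$ be a cut vertex with $J_{G\sm\{v\}}$ unmixed. Then $G_v$, $G\sm\{v\}$ and $G_v\sm\{v\}$ are accessible.
\end{proposition}

\begin{proof}
No cut set of $G_v$ contains $v$, since the neighbors of $v$ form a clique in $G_v$. If $v\notin S$, then passing from $G$ to $G_v$ changes neither the vertex sets of the components of $G\sm S$ nor the components adjacent to a given vertex of $S$. So $G_v$ is accessible.

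Let $S$ be a non-empty cut set of $G\sm\{v\}$. For each side $H$ we have $c_H(S\cap H)=|S\cap H|+1$. By Lemma \ref{L.count}, both $S\cup\{v\}$ and $(S\cap H)\cup\{v\}$ are cut sets of $G$. The latter shows that $v$ has a neighbor outside $S$ on each side. A removable vertex of $S\cup\{v\}$ other than $v$ is removable for $S$ in $G\sm\{v\}$. If instead $v$ is removable, then $S$ is a cut set of $G$, and putting $v$ back merges just one component from each side. In this case a removable vertex of $S$ in $G$ is also removable in $G\sm\{v\}$. So $G\sm\{v\}$ is accessible.

Finally, let $S$ be a cut set of the connected graph $G_v\sm\{v\}$. If $N(v)\subseteq S$, then $S$ is a cut set of $G\sm\{v\}$, and we have just seen that this is impossible. Hence $N(v)\sm S$ is a non-empty clique of $G_v$. Putting $v$ back adds it to the component of this clique, and changes neither the number of components nor the components adjacent to a given vertex of $S$. So $G_v\sm\{v\}$ inherits accessibility from $G_v$.
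\end{proof}

\section{Cut vertices of accessible graphs}\label{S.forks}

Throughout this section, until the proof of Theorem \ref{T.main}, the graph $G$ is connected and accessible.

\subsection{Minimal separators and forks}

We begin with the counting argument on which the rest depends.

\begin{lemma}\label{L.crossing}
Let $C$ and $D$ be two full components of $G\sm T$, let $t\in T$ be removable, and let $c\in C$ and $d\in D$ be neighbors of $t$. Then
\begin{itemize}
\item[(a)] every connected set that meets both $C$ and $D$ meets both $N[c]$ and $N[d]$;
\item[(b)] every vertex of $T$ is adjacent to $c$ or to $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be the component of $G\sm N[d]$ containing $C$, and $Y$ the component of $G\sm N[c]$ containing $D$. It suffices to show that $X\cap Y=\emptyset$. Indeed, a connected set that meets $C$ and avoids $N[d]$ lies in $X$, and so misses $D\subseteq Y$; the same holds with the roles exchanged. Moreover, a vertex of $T$ adjacent to neither $c$ nor $d$ lies in $X\cap Y$.

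Let $\mc X$ be the set of components of $G\sm N(X)$ other than $X$, and define $\mc Y$ in the same way. Since $N(X)$ and $N(Y)$ are cut sets by Remark \ref{R.full}, we have $|\mc X|=|N(X)|$ and $|\mc Y|=|N(Y)|$. Put $U=N(X)\cup N(Y)$. The members of $\mc X$ avoid $N[X]$, and $N[X]\supseteq N[c]\supseteq N(Y)$. Hence they are components of $G\sm U$, and by symmetry so are the members of $\mc Y$.

Note that $t\in N(X)\cap N(Y)$, and put $P=(N(X)\cap N(Y))\sm\{t\}$. As $t$ is removable,
\[
N[t]\subseteq C\cup T\cup D\subseteq N[X]\cup N[Y].
\]
Thus a member of $\mc X\cap\mc Y$ avoids $N[t]$, so it is a component of $G\sm P$ different from the one containing $t$. Lemma \ref{L.count} gives $|\mc X\cap\mc Y|\leq|P|$, and therefore
\[
|\mc X\cup\mc Y|\geq|N(X)|+|N(Y)|-|P|=|U|+1.
\]
By Lemma \ref{L.count} again, $G\sm U$ has no components besides those in $\mc X\cup\mc Y$. The set $X\cap Y$ avoids $U$ and all these components, so it is empty.
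\end{proof}

\begin{definition}
A \textit{fork} is a connected set $F\subseteq V(G)$ containing two distinct non-adjacent vertices $a,b$ such that $N(F)\subseteq N(a)\cap N(b)$. We call $a$ and $b$ \textit{tips} of $F$.
\end{definition}

\begin{proposition}\label{P.fork}
Let $H$ be a mixed side of a cut vertex $v$, and let $q\in N(v)\cap H$. Then there is a fork $F$ with $q\in N(F)$ and $F\cap N[v]=\emptyset$.
\end{proposition}

\begin{proof}
Let $A$ be the complement in $H$ of the cut set given by Lemma \ref{L.sides}(a). Then $A\cap N[v]=\emptyset$, and every vertex of $N(v)\cap H$ has neighbors in two different components of $A$.

Among the components of $G\sm N[v]$ containing a vertex of $N(q)\cap A$, choose $D$ with $|N(D)|$ as large as possible. Put $T=N(D)$, so that $q\in T\subseteq N(v)\cap H$. By Remark \ref{R.full}, $D$ and the component $C$ containing $v$ are full components of $G\sm T$. Let $t\in T$ be removable, and let $a,b$ be neighbors of $t$ in different components of $A$. They lie in $C\cup D$.

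We claim that $a,b\in D$. Suppose, say, that $a\in C$. For each $r\in T$, the connected set $D\cup\{r,v\}$ meets $N[a]$ by Lemma \ref{L.crossing}(a), and it can do so only in $r$. Thus $T\subseteq N(a)$. The component $D'$ of $G\sm N[v]$ containing $a$ then satisfies $N(D')\supseteq T$, and $a\in N(q)\cap A$. By the choice of $D$ we get $N(D')=T$. So $D'$ is the component of $G\sm T$ containing $a$, namely $C$. This is absurd, because $v\notin D'$.

Let $E$ be the component of $G\sm N[a]$ containing $v$. It avoids $D$ by Lemma \ref{L.crossing}(a). In particular $b\notin E$, and since $b\notin N[a]$, the set $E$ avoids $N[b]$. By symmetry, $E$ is also the component of $G\sm N[b]$ containing $v$. Hence
\[
N(E)\subseteq N(a)\cap N(b).
\]
Now $q$ has a neighbor in $A\cap D$. This neighbor lies outside $N[a]$ or outside $N[b]$, since $a$ and $b$ are in different components of $A$. If $q$ were in $E$, so would be this neighbor, but $E\cap D=\emptyset$. As $q$ is adjacent to $v\in E$, we conclude that $q\in N(E)$.

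A removable vertex of the cut set $N(E)$ is adjacent to $E$, to $a$ and to $b$. So $a$ and $b$ lie in the same component $F\neq E$ of $G\sm N(E)$. Then $N(F)=N(E)$, and $F$ avoids $N[E]\supseteq N[v]$. Thus $F$ is the required fork.
\end{proof}

\begin{example}
One can check that the graph in Figure \ref{F.fork} is accessible. The larger side of $v$ is mixed, since its cut set $\{q,t,u\}$ leaves only three components. The corresponding fork consists of $u$, the tips $a,b$ and their two leaves, and its neighborhood is $\{q,t\}$. On the other hand, $u$ has only one neighbor outside $N[a]$, so no fork avoiding $N[a]$ is adjacent to $u$. By Proposition \ref{P.fork}, $J_{G\sm\{a\}}$ is unmixed.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,line width=.7pt,
  p/.style={circle,fill=black,inner sep=1.3pt}]
\node[p,label={below right:{\small $t$}}] (t) at (0,0) {};
\node[p,label={below:{\small $q$}}] (q) at (-2,0) {};
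\node[p,label={above:{\small $v$}}] (v) at (-2,1.5) {};
\node[p,label={above:{\small $a$}}] (a) at (0,1.5) {};
\node[p,label={below:{\small $b$}}] (b) at (0,-1.5) {};
\node[p,label={right:{\small $u$}}] (u) at (2,0) {};
\node[p] (fv) at (-3.5,1.5) {};
\node[p] (fq) at (-3.5,0) {};
\node[p] (fa) at (1.5,1.5) {};
\node[p] (fb) at (1.5,-1.5) {};
\draw (q)--(a)--(u)--(b)--(q)--(v)--(t)--(q) (a)--(t)--(b) (t)--(u)
      (v)--(fv) (q)--(fq) (a)--(fa) (b)--(fb);
\end{tikzpicture}
\caption{A fork with tips $a$ and $b$}\label{F.fork}
\end{figure}

\subsection{Finding the cut vertex}\label{S.proof}

We now prove Theorem \ref{T.vertex}. The choice of a block in Step 1 follows \cite[Proposition 6.1]{BMS22}. The extremal choice in Step 2 is a standard device for minimal separators, related to the moplexes of Berry and Bordat \cite{BB98}.

\begin{proof}[Proof of Theorem \ref{T.vertex}]
By Remark \ref{R.full}, $G$ has a cut vertex. Suppose that every cut vertex has a mixed side.

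\smallskip
\textit{Step 1: a block.} Choose a mixed side $H_0$, of a cut vertex $v_0$, with as few vertices as possible. Let $B$ be the block of $G$ (a maximal connected subgraph without cut vertices of its own) that contains $v_0$ and a neighbor of $v_0$ in $H_0$. Let $Z$ be the set of cut vertices of $G$ lying in $B$. For $u\in Z$, call the side containing $B\sm\{u\}$ the \textit{inner} side, and denote the other by $O_u$. The sets $O_u$ are the components of $G\sm B$, and $N(O_u)=\{u\}$.

The inner side of $v_0$ is $H_0$. For $u\neq v_0$ we have $O_u\subsetneq H_0$, so $O_u$ is not mixed. Hence the inner side of every $u\in Z$ is mixed, and we obtain two facts:
\begin{itemize}
\item[(i)] if $u\in Z$ and $q\in N(u)\cap B$, then some fork adjacent to $q$ avoids $N[u]$;
\item[(ii)] if a fork is adjacent to a vertex $q\in B$, then its tips lie in $B$.
\end{itemize}
The first is Proposition \ref{P.fork}. For the second, a tip outside $B$ would lie in $O_q$, with $q\in Z$. Then the whole fork would lie in $O_q$, whereas $N(q)\cap O_q$ is a clique by Lemma \ref{L.sides}(b).

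\smallskip
\textit{Step 2: a vertex $x$.} By (i) and (ii), $B$ is not complete. So we can choose a connected set $C\subseteq B$ that is maximal subject to $B\not\subseteq N[C]$. Put
\[
S=N(C)\cap B,\qquad Q=B\sm N[C].
\]
By maximality, every vertex of $S$ is adjacent to every vertex of $Q$. Since $S$ separates $C$ from $Q$ in the block $B$, we have $|S|\geq2$, and $S$ is a cut set of $G$. Let $w\in S$ be removable. As $w$ is adjacent to $C$ and to all vertices of $Q$, the set $Q$ lies in a single component $\widehat Q$ of $G\sm S$, and $w\notin Z$. The components of $G\sm S$ are therefore $\widehat Q$, the component $\widehat C$ containing $C$, and the sets $O_u$ with $u\in S\cap Z$. Thus $|S|+1=2+|S\cap Z|$, that is,
\[
S\cap Z=S\sm\{w\}\neq\emptyset.
\]
Fix $x\in Q$. It is adjacent to every vertex of $S$ and to no vertex of $\widehat C$.

\smallskip
\textit{Step 3: two forks adjacent to $x$.} Let $\mc F$ be the family of forks that are adjacent to $x$ and avoid $Q$. By (i), for every $u\in S\cap Z$ some member of $\mc F$ avoids $N[u]$. By (ii), the tips of a member of $\mc F$ lie in $S$, so at least one of them lies in $S\cap Z$.

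Let $F$ be minimal in $\mc F$ under inclusion, with tips $a\in S\cap Z$ and $b$. A connected set avoiding $N[a]$ also avoids $N(F)$. Hence it is either properly contained in $F$ or disjoint from $N[F]$. We use this twice.

First, let $q$ be the second vertex of a path from $a$ to $b$ in $F$. Then $q\in B$, and (i) gives a fork $F^*$ that is adjacent to $q$ and avoids $N[a]\supseteq Q$. It meets $N[F]$, so $F^*\subsetneq F$. By minimality, $F^*$ is not adjacent to $x$. Its tips lie in $B\sm Q$ by (ii) and are not adjacent to $x$, so they lie in $C$. Thus every minimal member of $\mc F$ meets $C$, and then so does every member.

Second, take $F'\in\mc F$ avoiding $N[a]$. By minimality, $F'$ is disjoint from $N[F]$. Let $D_2$ be the component of $G\sm N[F]$ containing $F'$, let $T=N(D_2)$, and let $D_1$ be the component of $G\sm T$ containing $F$. By Remark \ref{R.full} and the previous paragraph,
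\[
x\in T,\quad\text{and $D_1,D_2$ are two full components of $G\sm T$ that both meet $C$.}
\]

\smallskip
\textit{Step 4: the contradiction.} We first show that
\begin{equation}\label{E.w}
N(w)\cap\widehat C\subseteq T.
\end{equation}
Let $c\in N(w)\cap\widehat C$. For $i=1,2$, the connected set $D_i\cup\{x\}$ meets the full components $\widehat C$ and $\widehat Q$ of $G\sm S$. By Lemma \ref{L.crossing}(a) it meets $N[c]$. Since $x\notin N[c]$, we get $c\in N[D_1]\cap N[D_2]=T$.

Let $t\in T$ be removable. We claim that $t$ has a neighbor in $D_1\cap\widehat C$. Put $M=D_1\cap S\cap Z$. For $u\in M$, the connected set $N[D_2]=D_2\cup T$ meets $B$ and avoids $u$, so it avoids $O_u$. Hence $O_u\subseteq D_1$. The following are therefore distinct components of $G\sm(T\cup M)$:
\begin{itemize}
\item the $|T|$ components of $G\sm T$ other than $D_1$;
\item the $|M|$ sets $O_u$ with $u\in M$;
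\item a component $D_0\subseteq D_1$ that meets $C$.
\end{itemize}
By Lemma \ref{L.count} there are no others, and $T\cup M$ is a cut set. So $t$ is adjacent to at least two of these components. In the first group it is adjacent only to $D_2$, and it is adjacent to no $O_u$ with $u\in M$. Thus $t$ has a neighbor $d_1\in D_0$. An edge of $D_0$ leaving $\widehat C$ would end in $S\cap D_0\subseteq\{w\}$, and \eqref{E.w} forbids this. Hence $D_0\subseteq\widehat C$, which proves the claim.

By symmetry, $t$ also has a neighbor $d_2\in D_2\cap\widehat C$. By Lemma \ref{L.crossing}(b), the vertex $x\in T$ is adjacent to $d_1$ or to $d_2$. This is impossible, because $x$ has no neighbor in $\widehat C$.
\end{proof}

\subsection{Equivalence of the four conditions}

It remains to carry out the induction.

\begin{proof}[Proof of Theorems \ref{T.main} and \ref{T.small}]
In view of \eqref{E.chain}, we have to show that $J_G$ is strongly unmixed whenever $G$ is accessible. We use induction on the number of vertices plus the number of pairs of non-adjacent vertices. If all components of $G$ are complete, Definition \ref{D.strongly} applies directly. Otherwise, apply Theorem \ref{T.vertex} and Proposition \ref{P.induction} to a non-complete component. They give a cut vertex $v$ such that $G\sm\{v\}$, $G_v$ and $G_v\sm\{v\}$ are accessible. The inductive parameter is smaller for each of these graphs; for $G_v$ this holds because $v$ has two non-adjacent neighbors. So their binomial edge ideals are strongly unmixed, and hence so is $J_G$.

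This proves Theorem \ref{T.main}. Since accessibility does not involve $K$, Theorem \ref{T.small} is a special case.
\end{proof}

\end{document}
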